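\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Rational connectedness and derived equivalence]{Rational connectedness\\ and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the derived category of a smooth projective variety detects rational connectedness. I show that for a fibration of relative dimension at most two, the derived category of the generic fibre determines the dimension and the plurigenera of the MRC quotient of the total space. It follows that a Fourier--Mukai partner of a rationally connected fourfold is rationally connected, unless possibly it is the quotient by a free involution of the product of a K3 surface and a rational elliptic surface. In particular, rational connectedness is a derived invariant among simply connected fourfolds.
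\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational classification of a smooth complex projective variety $X$ begins with two maps: the MRC fibration $X\dashrightarrow R(X)$, whose general fibres are rationally connected and whose base is not uniruled, and the Iitaka fibration of $R(X)$. How much of this is seen by the derived category $D^b(X)$? The canonical ring is a derived invariant \cite{Orl03}, and so the recent proof of nonvanishing \cite{OAI26} shows that uniruledness is one as well. For a uniruled variety, however, the canonical ring says nothing about $R(X)$, not even whether it is a point.

Holomorphic forms give some information. The number $h^{1,0}$ is a derived invariant by \cite{PS11} and $h^{2,0}$ is one by \cite{Abu26b}; see \cite{Abu17,Abu26a} for the other Hodge numbers of fourfolds. But forms do not distinguish a point from an Enriques surface or from a surface of general type with $p_g=0$. For this one needs tensor powers of the cotangent bundle, and these have no known categorical meaning.

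In this paper I transport such tensors across a derived equivalence, when the equivalence takes place along curves or surfaces. There is no restriction on the dimension of the total space.

\begin{thmA}\label{thm:main}
Let $X\to S$ and $Y\to S$ be fibrations of relative dimension at most $2$ between smooth projective varieties, whose generic fibres are derived equivalent over $\C(S)$.

Then $R(X)$ and $R(Y)$ have the same dimension and the same plurigenera. In particular, $X$ is rationally connected if and only if $Y$ is.
\end{thmA}

Nothing is assumed about the special fibres, and $X$ and $Y$ need not be derived equivalent themselves. When they are, the support of the kernel produces fibrations over a common base, and one obtains:

\begin{corA}\label{cor:FM}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$. Assume either that $\kappa(X,-K_X)\geq n-2$, or that $n=4$ and $\kappa(X,-K_X)\neq1$. Then $R(X)$ and $R(Y)$ have the same dimension and the same plurigenera.
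\end{corA}

To prove Theorem \ref{thm:main}, one takes a pluricanonical form on $R(Y)$, pulls it back to $Y$ and moves it to the generic fibre of $X\to S$. The difficulty is to show that the resulting tensor has no poles on $X$. The main case is that of K3 fibres. Here an equivalence matches the $2$-forms of the generic fibres, and the essential point is the following.

\begin{thmA}\label{thm:K3}
Let $X\to S$ and $Y\to S$ be fibrations whose generic fibres are K3 surfaces which are derived equivalent over $\C(S)$. Let $\omega$ and $\omega'$ be nonzero $2$-forms on these surfaces which correspond under the equivalence. Let $\omega_S$ be a nonzero rational top form on $S$, let $\varphi\in\C(S)^*$ and $m\geq1$, and let $D$ be a prime divisor on $S$.

Then $\varphi\,(\omega\wedge\omega_S)^{\otimes m}$ is regular on $X$ over the generic point of $D$ if and only if $\varphi\,(\omega'\wedge\omega_S)^{\otimes m}$ is regular on $Y$ over that point.
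\end{thmA}

The closest earlier result that I know is in \cite{BM02}: if $X$ is a smooth threefold which is relatively minimal over a curve and $Y$ is a fine relative moduli space of sheaves, then $X$ and $Y$ are derived equivalent. In general the relative minimal models are singular and this is not available. Degenerations of derived equivalent K3 surfaces are also studied in \cite{HT17}, with a view to rational points.

The proof of Theorem \ref{thm:K3} does not extend the equivalence to any model. It uses Mumford's $2$-form on families of $0$-cycles \cite{Mum68}. The order of vanishing of the $k$-th power of this form, on effective cycles of degree close to $k$, detects for $k\to\infty$ which pluricanonical forms are regular. Now $k$ general points lie on a curve of genus about $k$. The equivalence turns a suitable line bundle on this curve into a complex supported on a curve of the \emph{same} arithmetic genus, and Riemann--Roch gives an effective cycle of degree $k+O(\sqrt k)$ on the other surface. The idea of representing second Chern classes on K3 surfaces by effective cycles of controlled degree is due to O'Grady \cite{OG13}; here it has to be done without extending the ground field.

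I do not settle the problem in all dimensions, and in dimension four I cannot exclude one explicit family. Section \ref{sec:4} treats the fourfolds left out of Corollary \ref{cor:FM} and proves:

\begin{thmA}\label{thm:four}
Let $X$ and $Y$ be derived equivalent smooth projective fourfolds, with $X$ rationally connected. Then either $Y$ is rationally connected, or $Y$ is the quotient by a free involution of the product of a K3 surface and a rational elliptic surface. In particular, if $Y$ is simply connected, then it is rationally connected.
\end{thmA}

The results on fourfolds are independent of \cite{OAI26}, see Remark \ref{rem:dim4}.

\section{Preliminaries}

Varieties are complex unless another field is named, and they are geometrically irreducible. A \emph{fibration} is a surjective morphism with connected fibres between smooth projective varieties. The algebraic closure of a finitely generated extension of $\C$ is isomorphic to $\C$, so results on complex varieties apply over it.

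\subsection*{Tensors and MRC quotients}

I write $R(X)$ for a smooth projective model of the base of the MRC fibration of $X$, see \cite[Section IV.5]{Kol96}. It is not uniruled by \cite{GHS03}, hence its canonical class is pseudoeffective by \cite{BDPP}. The nonvanishing theorem \cite{OAI26} states that a smooth projective variety with pseudoeffective canonical class has nonnegative Kodaira dimension; in dimensions at most $3$ this is classical. Thus:

\begin{thm}\label{thm:nonvan}
For every smooth projective variety $X$ we have $\kappa(R(X))\geq0$.
\end{thm}

The next lemma is well known.

\begin{lem}\label{lem:MRC}
For all $d,m\geq1$, pullback gives an isomorphism
$$H^0\big(R(X),(\Omega^d_{R(X)})^{\otimes m}\big)\simeq H^0\big(X,(\Omega_X^d)^{\otimes m}\big).$$
\end{lem}

\begin{proof}
We may assume that $X\to R(X)$ is a morphism. Positive tensor powers of the cotangent bundle of a general fibre have no sections \cite[Corollary IV.3.8]{Kol96}, so each element of the right hand side is the pullback of a rational tensor. By \cite{GHS03}, applied to general curves in $R(X)$, every prime divisor of $R(X)$ is dominated by a divisor along which the morphism is generically smooth. Hence this rational tensor has no poles.
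\end{proof}

Let $X\to S$ be a fibration with generic fibre $F$ over $K=\C(S)$. I denote by $\Omega_F$ and $\Omega_K$ the differentials \emph{over $\C$}, so that there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\Omega_K\otimes_K\OO_F\to\Omega_F\to\Omega_{F/K}\to0.
\end{equation}
A \emph{tensor of type $(d,m)$} on $F$ is a global section of $(\Omega_F^d)^{\otimes m}$. It is \emph{regular} if it extends to $X$. A regular tensor has no pole along any divisorial valuation, so this notion depends only on $F$, and it is preserved by dominant pullback. Only \emph{vertical} divisorial valuations have to be tested, i.e.\ those which restrict to a positive multiple of a divisorial valuation of $K$. Each of them may be replaced by an unramified extension to a finite cover.

\subsection*{Derived equivalences}

A derived equivalence over a field $K$ is exact and $K$-linear. It has a Fourier--Mukai kernel, and it identifies the canonical rings and the anticanonical rings \cite{Orl03}. The proof of the following lemma applies arguments of Kawamata \cite{Kaw02} and Toda \cite{Tod06} to the quotient by the support of the kernel.

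\begin{lem}\label{lem:base}
Let $X\to S$ and $Y\to S$ be fibrations whose generic fibres are derived equivalent over $\C(S)$. Then there are dense open subsets $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$, and smooth projective $S$-morphisms $X^\circ\to T\leftarrow Y^\circ$ with connected fibres, whose generic fibres have torsion canonical bundles and are derived equivalent over $\C(T)$. If $S$ is a point, then moreover:
\begin{enumerate}[\normalfont (a)]
\item $K_X$ is nef if and only if $K_Y$ is nef, and likewise for $-K_X$ and $-K_Y$;
\item if $\dim T=1$, then $X^\circ\to T$ extends to a fibration from $X$ to a curve, and $K_X$ is $\Q$-linearly equivalent to a pullback from this curve.
\end{enumerate}
\end{lem}

\begin{proof}
Spread out the kernel $\mathcal E$ and its inverse over an open subset of $S$, and work over this subset. Let $W\subseteq X\times_SY$ be their common support, with projections $p$ and $q$. Both projections are surjective with connected fibres, since the transform of a point is a simple object \cite[Section 6.2]{Huy06}.

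Let $C\subseteq W$ be a complete curve in a fibre over $S$. Pull back to the normalisation of $C$ a cohomology sheaf of $\mathcal E$ whose support contains $C$, and take determinants in $\mathcal E\otimes p^*K_{X/S}\simeq\mathcal E\otimes q^*K_{Y/S}$. This gives
\begin{equation}\label{eq:curve}
K_X\cdot p_*C=K_Y\cdot q_*C,
\end{equation}
and (a) follows.

The set $W$ generates an equivalence relation on $X\sqcup Y$. Two points of $X$ are equivalent when they are joined by a chain of the connected sets $p(q^{-1}(y))$. By the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[Theorem IV.4.16]{Kol96}, there is a dense open subset $X^\circ$ and a proper morphism $X^\circ\to T_X$ whose fibres are equivalence classes, each connected by chains of bounded length. (If $\dim S>0$, apply that theorem to the Stein factorisation of the closure of $W$.) In the same way we get $Y^\circ\to T_Y$. After shrinking we have $p^{-1}(X^\circ)=q^{-1}(Y^\circ)$, and the image of this set in $T_X\times T_Y$ is proper and bijective over both factors. Shrinking again, we may assume that $T_X=T_Y=T$ is smooth and affine and that both morphisms are smooth.

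Fix $x\in X$. By \eqref{eq:curve} and induction on $i$, the canonical class is numerically trivial on the closed set of points which can be reached from $x$ in $i$ steps. Hence the fibres over $T$ have numerically trivial, and therefore torsion, canonical bundles.

The restriction $\mathcal E^\circ$ of $\mathcal E$ gives an equivalence $D^b(X^\circ)\simeq D^b(Y^\circ)$, so $\operatorname{End}(\mathcal E^\circ)\simeq H^0(X^\circ,\OO)$ is a reduced ring. For $a\in\OO(T)$, the function $p^*a-q^*a$ vanishes on $W$, hence acts on $\mathcal E^\circ$ nilpotently, hence by zero. So the equivalence is $\OO(T)$-linear, and it localises to the generic fibres.

In (b), the general fibres are disjoint complete divisors, so the map extends to a flat morphism $X\to\overline T$. The pairs of points joined by a chain of given length form a closed subset of $X\times X$. For a large length it contains $X^\circ\times_TX^\circ$, which is dense in $X\times_{\overline T}X$. Thus $K_X$ is numerically trivial on all fibres. It is also $\Q$-linearly equivalent to a vertical divisor, and we conclude by Zariski's lemma.
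\end{proof}

Let now $F$ and $F'$ be smooth projective varieties with torsion canonical bundles which are derived equivalent over $K=\C(S)$. Their canonical bundles have the same order $\nu$. Fix generators $\alpha\in H^0(F,\nu K_F)$ and $\alpha'\in H^0(F',\nu K_{F'})$ which correspond to each other. For a finite extension $K'/K$ and $\lambda\in K'^*$, let $V_\lambda\to F_{K'}$ and $V'_\lambda\to F'_{K'}$ be the \'etale $\mu_\nu$-covers given by the $\nu$-th roots of $\lambda\alpha$ and $\lambda\alpha'$. They are the twists of the \emph{canonical covers} $V=V_1$ and $V'=V'_1$ by the torsor of $\nu$-th roots of $\lambda$.

\begin{lem}\label{lem:cover}
\begin{enumerate}[\normalfont (a)]
\item There is a $\mu_\nu$-equivariant derived equivalence between $V$ and $V'$ over $K$, which twists to a derived equivalence between $V_\lambda$ and $V'_\lambda$ over $K'$ for all $K'$ and $\lambda$.
\item For every vertical divisorial valuation $E$ of $K(F)$ there are $K'$ and $\lambda$ such that $E$ has an unramified extension to $K'(V_\lambda)$ which has a uniformiser in $K'$.
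\end{enumerate}
\end{lem}

\begin{proof}
For (a), I recall the construction in \cite[Section 4]{BM17}. The $\nu$-th power of the isomorphism $\mathcal E\otimes p^*K_F\simeq\mathcal E\otimes q^*K_{F'}$ takes $\alpha$ to $\alpha'$. This makes the kernel $\mathcal E$ a module over the algebra of the \'etale cover $(V\times V')/\mu_\nu\to F\times F'$, so $\mathcal E$ is the pushforward of an object on this cover \cite{Bal16}. The cover is also $(V_\lambda\times V'_\lambda)/\mu_\nu$, and we pull the object back to $V_\lambda\times V'_\lambda$. That the result defines an equivalence can be checked over $\overline K$, where it is shown in \emph{loc.\ cit.}

For (b), write $E|_K=ev$, let $t$ be a uniformiser of $v$ and set $K'=K(s)$ with $s^e=t$. Then $K'(F)/K(F)$ is unramified at $E$, and $s$ is a uniformiser above $E$. We have $K'(V_\lambda)=K'(F)\big((\lambda a)^{1/\nu}\big)$ for a fixed $a\in K(F)^*$, and we take $\lambda=s^{-E(a)}$.
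\end{proof}

For a divisorial valuation $v$ of $K$, let $K_v$ be the fraction field of the strict henselisation of its valuation ring. The \emph{index} of a smooth projective variety over $K_v$ is the greatest common divisor of the degrees of its closed points. Equivalently, it is the greatest common divisor of the multiplicities in the special fibre of a regular proper model.

\begin{lem}\label{lem:index}
Smooth projective varieties which are derived equivalent over $K_v$ have the same index.
\end{lem}

\begin{proof}
By the main theorem of \cite{ELW15}, over $K_v$ the index divides the Euler characteristic of every coherent sheaf. So it is the greatest common divisor of the values of the Euler pairing on the derived category.
\end{proof}

\section{Proofs of the main results}

I begin with Theorem \ref{thm:K3}. Until the end of its proof, $S$ is a curve, $K=\C(S)$, and $\oo$ is the local ring of a point of $S$, with uniformiser $t$. Let $X\to S$ be a fibration whose generic fibre $V$ is a K3 surface, and let $\omega\neq0$ be a $2$-form on $V$ over $K$. If $\sum e_EE$ is the fibre over the chosen point, set
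$$\theta(V,\omega)=\min_E\frac{\ord_E(\omega\wedge dt)}{e_E}.$$
Then $\varphi\,(\omega\wedge dt)^{\otimes m}$ is regular over $\oo$ if and only if $\ord_t\varphi+m\theta(V,\omega)\geq0$.

For a finitely generated field $L\supseteq K$ and a closed point $z$ of $V_L$, put
$$\omega(z)=\Tr_{L(z)/L}(\omega|_z)\in\Omega^2_{L/K}.$$
By \cite{Mum68} and \cite[Chapter 10]{Voi03} this defines a linear map on $\CH_0(V_L)_\Q$ which is compatible with correspondences. It kills the classes which are defined over $\overline K$. In particular it kills intersections of divisors, as the Picard scheme of $V$ is discrete.

A \emph{test ring} is the local ring $B$ of a smooth $\oo$-scheme at a generic point of its special fibre. If $L$ is its fraction field, the lattices $\Omega^i_{B/\oo}$ define a valuation $\ord$ on the spaces $\Omega^i_{L/K}$.

\begin{lem}\label{lem:cycles}
Set $\theta=\theta(V,\omega)$, and let $e$ be the multiplicity of a component $E$ which attains the minimum.
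\begin{enumerate}[\normalfont (a)]
\item For each positive multiple $k$ of $e$ there are a test ring with fraction field $L$ and an effective $0$-cycle $z$ of degree $k$ on $V_L$, such that $\Spec L\to\Sym^kV$ is dominant and $\ord\big(\omega(z)^k\big)=k\theta$.
\item For every test ring with fraction field $L$, every effective $0$-cycle $z$ on $V_L$ of degree at most $\ell$ and every $1\leq k\leq\ell$, we have
$$\ord\big(\omega(z)^k\big)\geq k\theta-(\ell-k).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $s^e=t$. The normalisation of the base change of $X$ to $\oo[s]$ is \'etale over $X$ above the generic point of $E$, and $dt=es^{e-1}ds$. So it has an affine open subset $U$, smooth over $\oo[s]$ and with nonempty special fibre, on which $s^{-a}\omega$ generates $\Omega^2_{U/\oo[s]}$, where $a=e\theta-e+1$.

The Weil restriction $U_1$ of $U$ from $\oo[s]$ to $\oo$ is smooth over $\oo$ of relative dimension $2e$, has nonempty special fibre, and carries a tautological $0$-cycle $z_1$ of degree $e$. At a test ring $B$ of $U_1$, the relative tangent module is $B[s]^2$ and $\omega(z_1)$ is the alternating form
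$$(x,y)\mapsto\Tr_{B[s]/B}\big(us^a(x_1y_2-x_2y_1)\big)$$
with a unit $u$. Up to sign, its Pfaffian is the discriminant of the pairing $\Tr(us^axy)$ on $B[s]$, which has valuation $a+e-1=e\theta$. Now take the sum of the tautological cycles on the $(k/e)$-th fibre power of $U_1$. The geometric generic fibre of this scheme is open in $V_{\overline K}^k$, which gives dominance.

(b) Multiplying $\omega$ by a power of $t$, we may assume that $0\leq\theta<1$. Replace the test ring $B$ by its strict henselisation. Then $z$ is a sum of points whose residue fields have the form $L(s)$ with $s^n=t$, and the sum of these integers $n$ is at most $\ell$.

Such a point extends to a morphism $\Spec B[s]\to X$. The pullback of $\omega$ is decomposable. If it is nonzero, write it as $s^ax\wedge y$, where $x$ and $y$ are part of a basis of $\Omega_{B/\oo}\otimes B[s]$. The pullback of $\omega\wedge dt$ then has order $a+n-1$ in $s$. Since $t^{-m\theta}(\omega\wedge dt)^{\otimes m}$ is regular over $\oo$ for divisible $m$, we get
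\begin{equation}\label{eq:a}
1-a\leq n(1-\theta),
\end{equation}
and in particular $a>-n$. Expand $x=\sum_{i<n}x_is^i$ and $y=\sum_{i<n}y_is^i$ with $x_i,y_i\in\Omega_{B/\oo}$. The trace of $s^j$ is $nt^{j/n}$ if $n$ divides $j$, and zero otherwise. Hence $\Tr(s^ax\wedge y)$ lies in $\Omega^2_{B/\oo}$ and is congruent modulo $t$ to $n\sum_{i+j=-a}x_i\wedge y_j$. By \eqref{eq:a} this sum has at most $n(1-\theta)$ terms.

Thus $\omega(z)=\beta+t\gamma$ with $\beta,\gamma\in\Omega^2_{B/\oo}$, where $\beta$ is a sum of at most $\ell(1-\theta)$ decomposable forms. Then $\beta^i=0$ for $i>\ell(1-\theta)$, so
$$\ord\big(\omega(z)^k\big)\geq k-\ell(1-\theta)\geq k\theta-(\ell-k).\qedhere$$
\end{proof}

Over $\C$ the next lemma is due to Mukai and Orlov; compare \cite{LO15,HT17} for other fields.

\begin{lem}\label{lem:kernel}
Let $\Phi\colon D^b(V')\to D^b(V)$ be an equivalence of K3 surfaces over $K$ which takes a $2$-form $\omega'$ to $\omega$. Then there are a very ample divisor $H$ on $V$ and a sheaf $\mathcal Q$ on $V\times V'$, flat over $V'$, such that:
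\begin{enumerate}[\normalfont (a)]
\item the geometric fibres $\mathcal Q_y$ are torsion free and slope semistable with respect to $H$, and $c_1(\mathcal Q_y)\cdot H\neq0$;
\item $\mathcal Q$ is the kernel of an equivalence which takes $\omega'$ to $\pm\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w=(r,c,b)$ be the Mukai vector of the image of a geometric point. Shifts, tensor products with line bundles and the spherical twist in $\OO_V$ change $\omega$ at most by a sign, and with their help we may assume that $r>0$. The Euler pairing of $w$ with $\Phi(\OO_{V'})$ is $1$. Hence, if $H$ is a very ample divisor congruent to $\det\Phi(\OO_{V'})$ modulo $r\Pic(V)$, then $\gcd(r,c\cdot H,b)=1$. So the moduli space $M$ of Gieseker $H$-semistable sheaves with Mukai vector $w$ consists of stable sheaves and is a K3 surface over $K$ \cite[Chapter 10]{Huy16}. Since $\Phi(\OO_{V'})$ is defined over $K$, so is a universal sheaf $\mathcal Q$, see \cite[Section 4.6]{HL10}. It defines an equivalence $\Psi\colon D^b(M)\to D^b(V)$ by \cite[Section 10.3]{Huy06}.

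The equivalence $\Psi^{-1}\Phi$ preserves the class of a point, so over $\overline K$ it induces a Hodge isometry $H^2(V')\to H^2(M)$. This isometry is Galois equivariant on \'etale cohomology. There are a unique sign and a unique element of the Weyl group which correct it to an isometry preserving the ample cones, and by uniqueness the corrected isometry is again equivariant. By the Torelli theorem it comes from a unique isomorphism $V'_{\overline K}\simeq M_{\overline K}$, which therefore descends to $K$. The Weyl group fixes $2$-forms, so (b) holds. Finally, tensor $\mathcal Q$ with a multiple of $H$ to achieve $c\cdot H\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Choose rational functions on $S$ which restrict to a transcendence basis of $\C(D)$, and extend scalars to the algebraic closure of the field they generate. This does not change orders of vanishing over $D$, so we may indeed assume that $S$ is a curve and $D$ is a point. Let $V$ and $V'$ be the generic fibres. By symmetry it suffices to prove that
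\begin{equation}\label{eq:goal}
\theta(V,\omega)\geq\theta(V',\omega').
\end{equation}
Take $H$ and $\mathcal Q$ from Lemma \ref{lem:kernel}, let $r$ and $c$ be the rank and the first Chern class of $\mathcal Q_y$, and let $\Theta\colon D^b(V)\to D^b(V')$ be the equivalence with kernel $\mathcal Q$. For positive multiples $j$ of $r$, consider the Mukai vectors
$$u_j=\big(0,\,jH,\,-j(c\cdot H)/r\big).$$
A sheaf $N$ of dimension one with $c_1(N)=jH$ has Mukai vector $u_j$ exactly when $\chi(\mathcal Q_y\otimes N)=0$. Hence $\Theta(u_j)=(0,-jH',*)$ for a rational class $H'$ which is independent of $j$, and $H'^2=H^2$ since $\Theta$ is an isometry.

\medskip

\emph{Step 1.}
In this step I work over $\overline K$, and use the theta divisors of Le Potier and Li, see \cite[Chapter 8]{HL10}.

Let $N$ be a pure sheaf with Mukai vector $u_j$. As the sheaves $\mathcal Q_y$ are torsion free, $\mathcal Q_y\otimes^{\mathbf L}N$ is a sheaf supported on a curve. So $\Theta(N)$ is represented by a map between two vector bundles of equal rank, in degrees $0$ and $1$. Assume that
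\begin{equation}\label{eq:van}
H^*(\mathcal Q_y\otimes N)=0
\end{equation}
for some $y$. Then the determinant of this map vanishes on an effective divisor $C'\equiv jH'$ which does not contain $y$, and $\Theta(N)$ is supported on $C'$.

Fix any $y$. By the Mehta--Ramanathan theorem \cite[Section 7.2]{HL10}, $\mathcal Q_y$ restricts to a semistable vector bundle on some smooth curve $C_0\in|aH|$. By \cite{Fal93}, for every semistable bundle on a curve there is a nonzero bundle whose tensor product with it has no cohomology. Taking direct sums and deforming, we find for all sufficiently divisible $j$ a \emph{stable} bundle $N$ on $C_0$ which has Mukai vector $u_j$ and satisfies \eqref{eq:van}. Since $y$ was arbitrary, $H'$ is nef.

From now on $y$ is fixed and $j$ is sufficiently divisible. For a polarisation which is general with respect to $u_j$, the moduli space of semistable sheaves with Mukai vector $u_j$ is irreducible \cite[Theorem 4.4]{KLS06}; here we use $c\cdot H\neq0$. Condition \eqref{eq:van} defines a nonempty open subset of it, and so do the line bundles on smooth curves in $|jH|$. These curves have genus $g$, and these line bundles have degree $\delta$, where
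$$g=\dim|jH|=j^2H^2/2+1,\qquad \delta=g-1-j(c\cdot H)/r.$$
Therefore \eqref{eq:van} holds for a general $C\in|jH|$ and a general $N\in\Pic^\delta(C)$.

\medskip

\emph{Step 2.}
Set $h=jH^2$, and let $k$ be the integer such that
$$g-h<k\leq g\quad\text{and}\quad k\equiv\delta\pmod h.$$
Since $j$ is sufficiently divisible, $k$ is a positive multiple of the number $e$ in Lemma \ref{lem:cycles}. Take $L$ and $z$ from part (a) of that lemma.

The curves in $|jH|$ through $z$ form a projective space of dimension $g-k$ over $L$. Let $C$ be its generic member. Replace $L$ by the function field of this space and extend the valuation by the Gauss valuation; we still have a test ring, and
\begin{equation}\label{eq:upper}
\ord\big(\omega(z)^k\big)=k\,\theta(V,\omega).
\end{equation}
The variety of pairs consisting of a smooth curve in $|jH|$ and $k$ points on it is irreducible, and it dominates $\Sym^kV$ as $k\leq g$. So $C$ is a generic curve in $|jH|$, and $z$ is a generic divisor of degree $k$ on $C$. Differences of points of $C$ generate the Jacobian, hence $hz-kH|_C$ lies in no proper algebraic subgroup of $\Pic^0(C)$. Thus the line bundles
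$$N_i=\OO_C\Big(z+\frac{\delta-k}hH+i(hz-kH)\Big),\qquad i\geq0,$$
are Zariski dense in $\Pic^\delta(C)$. They are defined over $L$, and by Step 1 one of them, say $N=N_i$, satisfies \eqref{eq:van}.

\medskip

\emph{Step 3.}
Modulo classes defined over $K$, we have $\ch_2(N)=(1+ih)z$, and by Grothendieck--Riemann--Roch $\ch_2\Theta(N)$ is the image of $\ch_2(N)$ under the codimension two part of the Mukai vector of $\mathcal Q$. This correspondence pulls $\omega'$ back to $\pm\omega$. Hence
\begin{equation}\label{eq:forms}
\omega'\big(\ch_2\Theta(N)\big)=\pm(1+ih)\,\omega(z).
\end{equation}

By Step 1, $\Theta(N)$ is supported on a curve $C'\equiv jH'$ defined over $L$. It is nef with $C'^2=2g-2>0$, so $h^1(C',\OO_{C'})=g$. Let $C_a$ be the normalisations of its integral components; then $\sum h^1(C_a,\OO_{C_a})\leq g$. A positive multiple of $\ch_2\Theta(N)$ is the sum of the pushforwards of divisors $D_a$ on $C_a$. Fix an ample divisor $A$ on $V'$. Add to $D_a$ the least integer multiple of $A|_{C_a}$ which makes its Euler characteristic positive. By Riemann--Roch, the result is linearly equivalent over $L$ to an effective divisor of degree at most $h^1(C_a,\OO_{C_a})+A\cdot C_a$. The sum of these divisors is an effective $0$-cycle $z'$ on $V'_L$ of degree at most
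$$\ell=g+jA\cdot H'.$$
Since $\omega'$ kills intersections of divisors, \eqref{eq:forms} shows that $\omega'(z')$ is a nonzero rational multiple of $\omega(z)$. By \eqref{eq:upper} and Lemma \ref{lem:cycles}(b),
$$k\,\theta(V,\omega)\geq k\,\theta(V',\omega')-(\ell-k).$$
Now $\ell-k\leq j(H^2+A\cdot H')$, whereas $k$ grows quadratically in $j$. Dividing by $k$ and letting $j\to\infty$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $Z=R(Y)$ and $d=\dim Z$. It suffices to construct, for $d>0$ and every $m\geq1$, an injective linear map
\begin{equation}\label{eq:inj}
H^0(Z,mK_Z)\to H^0\big(X,(\Omega^d_X)^{\otimes m}\big).
\end{equation}
Indeed, Theorem \ref{thm:nonvan} and Lemma \ref{lem:MRC} then give $d\leq\dim R(X)$, so the dimensions are equal by symmetry. The right hand side of \eqref{eq:inj} is then $H^0(R(X),mK_{R(X)})$, and the plurigenera are equal by symmetry.

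\medskip

\emph{Step 1.}
The statement is birational. By Lemma \ref{lem:base} we may therefore assume that the generic fibres $F$ of $X$ and $F'$ of $Y$ over $K=\C(S)$ have torsion canonical bundles. If they are points, then $X$ and $Y$ are birational. Otherwise their canonical covers $V$ and $V'$ are derived equivalent by Lemma \ref{lem:cover}(a), so they have the same irregularity. Hence either both are torsors under abelian varieties, or both are K3 surfaces.

\medskip

\emph{Step 2.}
Assume that $V$ and $V'$ are torsors under abelian varieties $A_0$ and $A$.

The Rouquier isomorphism $A_0\times\widehat A_0\simeq A\times\widehat A$, see \cite{Rou11,PS11}, is natural, so it is defined over $K$ and is $\mu_\nu$-equivariant. Invariant polarisations and Poincar\'e reducibility then give an equivariant isogeny $A_0\to A$. An invariant effective $0$-cycle $\sum z_i$ on $V$ gives an equivariant map $V\to A_0$, $x\mapsto\sum(x-z_i)$, and likewise for $V'$. We obtain equivariant maps
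\begin{equation}\label{eq:roof}
V\to A\leftarrow V'
\end{equation}
which over $\overline K$ are quotients by finite groups of translations.

By \eqref{eq:seq}, the bundles of tensors on these varieties have filtrations whose graded pieces are trivialised by translation invariant sections. So translations act unipotently on tensors, and \emph{translations by torsion points act trivially}. Hence \eqref{eq:roof} identifies the tensors of each type on $V$, $A$ and $V'$. Taking $\mu_\nu$-invariants, it identifies the tensors on $F$ and $F'$. Let $\tau'$ be a regular tensor on $F'$, and let $\tau_A$ and $\tau$ be the corresponding tensors on $A$ and $F$. I claim that $\tau$ is regular, which gives \eqref{eq:inj}.

Let $E$ be a vertical divisorial valuation of $K(F)$. Choose $K'$ and $\lambda$ as in Lemma \ref{lem:cover}(b), let $v$ be the induced valuation of $K'$, and twist \eqref{eq:roof} to $V_\lambda\to A_\lambda\leftarrow V'_\lambda$. The extension of $E$ is a component of multiplicity one in a model of $V_\lambda$, so $V_\lambda$ has index one over $K'_v$. By Lemma \ref{lem:index} so does $V'_\lambda$, which is therefore a trivial torsor over $K'_v$. The map $V'_\lambda\to A_\lambda$ extends to an \'etale map of N\'eron models, as the residue characteristic is zero \cite[Section 7.3]{BLR90}. Since $\tau'$ is regular, $\tau_A$ has no pole along at least one component of the special fibre of the N\'eron model $\mathcal A$ of $A_\lambda$. The group of sections of the identity component of $\mathcal A$ is divisible, so every component meets a torsion section. Hence $\tau_A$ is regular on $\mathcal A$. By the N\'eron mapping property, $\tau$ has no pole along $E$.

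\medskip

\emph{Step 3.}
From now on $V$ and $V'$ are K3 surfaces. Let $\omega$ and $\omega'$ be corresponding $2$-forms on them; $\mu_\nu$ acts on both by the same character. If $\pi\colon Y\dashrightarrow Z$ contracts the general fibre of $Y\to S$, then $X$ dominates $Z$ and \eqref{eq:inj} is the pullback. The image of a general fibre is not a curve, as this curve would be rational. So we may assume that $\pi$ is generically finite on the general fibre.

Let $\sigma'\neq0$ be the pullback to $F'$ of an element of $H^0(Z,mK_Z)$. By generic finiteness, its image in $(\Omega_K^{d-2}\otimes_K K_{F'})^{\otimes m}$ is nonzero. As $K_{F'}$ is torsion, this image is $\beta\otimes\omega'^{\otimes m}$ with $\beta\in(\Omega_K^{d-2})^{\otimes m}$. Thus $\sigma'$ vanishes nowhere, and at each point of $F'$ it is the $m$-th power of a decomposable $d$-form. The kernels of these forms give a subbundle of $\Omega_{F'}^\vee$ which is tangent to the fibres of $\pi$. It meets $T_{F'/K}$ trivially at each point, and projects isomorphically onto $\mathcal G\otimes_K\OO_{F'}$, where $\mathcal G\subseteq\operatorname{Der}_\C(K)$ is the kernel of $\beta$. Hence $\mathcal G$ is a foliation on $S$ which does not depend on $\sigma'$, and every $\xi\in\mathcal G$ lifts to a vector field $\xi'$ on $F'$ tangent to the fibres of $\pi$. Fix a basis $\xi_1,\dots,\xi_a$ of $\mathcal G$ and a nonzero rational top form $\omega_S$. Then on $V'$ we have
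$$\sigma'=\varphi\,\big(\iota_{\xi'_1}\cdots\iota_{\xi'_a}(\omega'\wedge\omega_S)\big)^{\otimes m}\quad\text{with }\varphi\in K^*.$$

Let $\nabla$ be the Gauss--Manin connection and $\xi\in\mathcal G$. Since $\xi$ lifts to $V'$, we have $\nabla_\xi\omega'=u\omega'$ for some $u\in K$. Correspondences are horizontal, so $\nabla_\xi\omega=u\omega$. By the local Torelli theorem, the Kodaira--Spencer class of $\xi$ on $V$ vanishes. So $\xi$ lifts to a vector field on $V$, which I denote again by $\xi$. The lift is unique, hence $\mu_\nu$-invariant and compatible with brackets. Set
$$\sigma=\varphi\,\big(\iota_{\xi_1}\cdots\iota_{\xi_a}(\omega\wedge\omega_S)\big)^{\otimes m}.$$
This is a nonzero tensor of type $(d,m)$ on $F$, and it depends linearly on $\sigma'$. The Lie derivatives along $\xi$ and $\xi'$ multiply $\sigma$ and $\sigma'$ by the same element of $K$. This element is zero because $\sigma'$ comes from $Z$. Hence $\sigma$ is invariant under parallel transport along the leaves of $\mathcal G$.

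\medskip

\emph{Step 4.}
It remains to show that $\sigma$ is regular. By Lemma \ref{lem:cover} we may replace $K$, $F$ and $F'$ by $K'$, $V_\lambda$ and $V'_\lambda$, so that $F$ and $F'$ are K3 surfaces. The map $\pi$ need no longer be an MRC fibration, but it is still generically finite on general fibres and constant along the lifts of $\mathcal G$, and $\sigma'$ is regular. After changing the models, it suffices to prove regularity over the generic point of a prime divisor $D\subseteq S$.

A general point of $D$ has a neighbourhood $U=U_1\times U_2$, a product of polydiscs, in which the leaves of $\mathcal G$ are the sets $\{u\}\times U_2$ and $D$ is pulled back from a smooth divisor in one of the factors. We may assume that over $U\setminus D$ both fibrations are smooth families of K3 surfaces, on which $\sigma$ and the lifted foliations are holomorphic.

Parallel transport preserves the class of a polarisation. The isomorphisms between two polarised families of K3 surfaces form a space which is finite over the base and Zariski open in a relative Hilbert scheme. Therefore the trivialisations below, which are defined by parallel transport away from $D$, extend bimeromorphically across $D$.

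Assume first that $D$ is pulled back from $U_1$. Over $U$, the variety $X$ is bimeromorphic to $X_1\times U_2$, where $X_1$ is its restriction to a general slice $U_1\times\{w\}$, and $\sigma$ is the pullback of a meromorphic $m$-canonical form on $X_1$. Let $w_1,\dots,w_a$ be rational functions on $S$ which are local coordinates on the leaves. Then $\sigma$ is regular over $U$ if and only if the $m$-canonical form
$$\big(\sigma^{1/m}\wedge dw_1\wedge\dots\wedge dw_a\big)^{\otimes m}=\pm\varphi\det\big(\xi_i(w_j)\big)^m(\omega\wedge\omega_S)^{\otimes m}$$
is regular over $U$. The same holds for $\sigma'$ on $Y$, with the same coefficient. We conclude by Theorem \ref{thm:K3}.

\medskip

\emph{Step 5.}
Assume finally that $D$ is pulled back from $U_2$. Parallel transport around $D$ gives automorphisms of polarised K3 surfaces, which have finite order. So after a cyclic base change $\widetilde U_2\to U_2$, the families $X$ and $Y$ become bimeromorphic to $X_1\times\widetilde U_2$ and $Y_1\times\widetilde U_2$, where $X_1$ and $Y_1$ are smooth over $U_1$. On the first product $\sigma$ is the pullback of a holomorphic form on $X_1$. Thus $\sigma$ becomes regular on a finite cover. I claim that
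\begin{equation}\label{eq:div}
m\text{ divides }e_E\ord_D\varphi
\end{equation}
for every prime divisor $E\subseteq X$ which dominates $D$, where $e_E$ is its multiplicity over $D$. Granting this, near a general point of $E$ the tensor $\sigma$ is the $m$-th power of a meromorphic $d$-form. This form is holomorphic on a finite cover, hence it is holomorphic, as one sees by taking the trace. So the claim finishes the proof.

Let $Y_0$ be a very general fibre over $U\setminus D$, and let $\gamma$ be its monodromy automorphism. The multivalued form $\sigma'^{1/m}$ is parallel, so $\gamma$ multiplies the $2$-form of $Y_0$ by $\exp(\pm2\pi i\ord_D\varphi/m)$. The generically finite map $\pi|_{Y_0}$ is $\gamma$-invariant and $Z$ is not uniruled, hence $Y_0/\langle\gamma\rangle$ is not uniruled. It follows that every power of $\gamma$ which has a fixed point preserves the $2$-form. Indeed, otherwise the quotient has a branch curve or a singularity which is not Du Val, and then the anticanonical class of its minimal resolution is $\Q$-linearly equivalent to a nonzero effective divisor.

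Let $e'$ be the multiplicity of a component of $Y$ over $D$. Restrict $Y$ to a disc in a very general leaf, transverse to $D$. The restricted family has a section after a base change of degree $e'$, and in the trivialisation above the limit of this section is a fixed point of $\gamma^{e'}$. Hence $m$ divides $e'\ord_D\varphi$. The greatest common divisor of the numbers $e'$ is the index of $F'$ at $D$. By Lemma \ref{lem:index} it equals the index of $F$ at $D$, which divides $e_E$. This proves \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FM}]
Apply Lemma \ref{lem:base} with $S$ a point. If $\dim T\geq n-2$, we compactify the two families over $T$ and conclude by Theorem \ref{thm:main}. Since $K_X$ is torsion on the general fibre over $T$, the plurianticanonical maps of $X$ factor through $T$. So $\dim T\geq\kappa(X,-K_X)$, which settles the first case.

Let $n=4$ and $\dim T\leq1$. Then $K_X$ is torsion or, by Lemma \ref{lem:base}(b), $\Q$-linearly equivalent to the pullback of a $\Q$-divisor on a curve. That divisor has nonnegative degree because $\kappa(X,-K_X)\neq1$. Hence $K_X$ is nef, and so is $K_Y$ by Lemma \ref{lem:base}(a). Thus we may take $R(X)=X$ and $R(Y)=Y$, and their canonical rings are isomorphic.
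\end{proof}

\begin{rem}\label{rem:dim4}
For $n=4$ this proof does not need \cite{OAI26}. Beyond dimension $3$, Theorem \ref{thm:nonvan} is used only for a non-uniruled fourfold fibred over $T$ in curves or surfaces with torsion canonical bundle. For such a fourfold one argues as in Step 2 of the proof of \cite[Theorem A]{Laz19}. It has a good minimal model over $T$, whose canonical class is, by \cite[Theorem 0.2]{Amb05}, the pullback of the log canonical class of a klt pair of dimension at most $3$. This class is pseudoeffective, so it has a nonzero plurisection by the Minimal Model Program in dimension $3$.
\end{rem}

\section{On fourfolds with an anticanonical pencil}\label{sec:4}

In the case excluded from Corollary \ref{cor:FM}, the equivalence may take place along threefolds. On the other hand, the anticanonical class is then nef, and this restricts the MRC quotient severely.

\begin{proof}[Proof of Theorem \ref{thm:four}]
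Apply Lemma \ref{lem:base} with $S$ a point. By Theorem \ref{thm:main} we may assume that $\dim T\leq1$. Since $K_X$ is not pseudoeffective, we have $\dim T=1$, and $-K_X$ is $\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor on a curve. By both parts of Lemma \ref{lem:base}, the same holds for $-K_Y$. In particular, $Y$ is uniruled and $-K_Y$ is nef.

By \cite{CH19,CCM21}, a projective manifold with nef anticanonical class has a locally trivial MRC fibration onto a projective manifold with numerically trivial canonical class; if the manifold is simply connected, it is the product of the base and the fibre. Let $Y\to Z$ be this fibration, so that $\dim Z\leq3$.

We have $h^{1,0}(Y)=0$ by \cite{PS11} and $h^{2,0}(Y)=0$ by \cite{Abu17,Abu26b}. Moreover $h^{3,0}(Y)=0$, because the third Hochschild homology group of a fourfold has dimension $2h^{3,0}$. Hence $\chi(Z,\OO_Z)=1$. A manifold of odd dimension with numerically trivial canonical class has $\chi(\OO)=0$. So $Z$ is a point or an Enriques surface.

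In the first case $Y$ is rationally connected. In the second case $\pi_1(Y)\simeq\pi_1(Z)$ has order two, and the universal cover of $Y$ is the product of a K3 surface and a rational surface $P$. The class $-K_P$ is semiample of Iitaka dimension one, so $P$ is a rational elliptic surface.
\end{proof}

\begin{rem}
I do not know whether the second case of Theorem \ref{thm:four} occurs. Suppose that the involution acts on $P$ as inversion in the elliptic fibres. Then the general fibre of the anticanonical fibration of $Y$ has trivial canonical bundle and no holomorphic forms of degree $1$ or $2$. Its canonical cover does not reveal the K3 factor, and the methods of this paper do not apply to it.
\end{rem}

\end{document}
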